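\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathcal{A}^{\circ}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rt}{\widetilde{R}}

\title{The Asymmetric Noncommutative Torus by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of D\k{a}browski and Sitarz for the scalar and
chiral curvature of the asymmetric noncommutative torus, and of their Gauss--Bonnet theorem.
Completing a square in $D_k^2$ reduces the computation to two one-dimensional integrals,
which Cauchy's theorem evaluates without a rearrangement lemma. Both curvatures come out in closed form.
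\end{abstract}

\noindent\emph{Key words:} noncommutative torus; Gauss--Bonnet; heat coefficient; Sylvester equation.

\noindent\emph{Mathematics Subject Classification:} 58B34; 46L87.

\section{Introduction}

The spectral study of curvature on the noncommutative torus began with the Gauss--Bonnet
theorem of Connes and Tretkoff~\cite{CT} for a conformally rescaled flat metric. Fathizadeh and
Khalkhali~\cite{FK1} treated all conformal structures, and the local curvature was found
in~\cite{CM,FK2}. D\k{a}browski and Sitarz went beyond conformal rescalings, first perturbatively~\cite{DS1}
and then exactly~\cite{DS}, for a Dirac operator $D_k$ in which only one direction is rescaled by a
positive element $k$. Their main results \cite[Propositions~3.2 and~3.3]{DS} express the dressed scalar
curvature $\Rt$ and the dressed chiral curvature $\Rt_\gamma$ through nine rational functions of the
modular operator, and state that both have trace zero.

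The proof in~\cite{DS} expands the relevant part of the resolvent symbol into 59 monomials and integrates them
with an extension of Lesch's rearrangement lemma~\cite{L}. Such computations have since been
organised more efficiently. Lesch and Moscovici~\cite{LM} made the conformal case tractable by hand,
in part by discarding terms of integral zero early, and Fathizadeh~\cite{F} avoided the rearrangement
lemma in dimension four by using the noncommutative residue. Iochum and Masson~\cite{IM} computed the
second heat coefficient for principal symbols that are a positive matrix times a scalar quadratic form.
The later work closest to our setting is that of Ghorbanpour and Khalkhali~\cite{GK}. Using the rearrangement lemma and
divided differences, they treat operators whose principal symbol is a function of one self-adjoint element,
and prove a Gauss--Bonnet theorem for the associated Laplacian on functions. An extension of the
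Gauss--Bonnet theorem to general Riemannian metrics is announced in~\cite{LP}.

Here we prove both results of~\cite{DS}, including the local formulas, by a short direct argument.
Let $L$ be the inverse of $X\mapsto kX+Xk$ and put $u=L(\delta_1k)$. We show that
\[
\Rt=\frac{2\pi}{3}\,L\big(\delta_1u-2u^2\big),\qquad \Rt_\gamma=\pi\,\big[k,L(\delta_2u)\big].
\]
The first trace then vanishes by one integration by parts, and the second because $\Rt_\gamma$ is a commutator.
The key step is an identity $D_k^2=\delta_1^2+C^2+Z$, where $Z$ has order zero and $C$ is a first order operator in
$\delta_2$ alone. The part of the symbol coming from $C^2$ splits into two functions, each holomorphic in a half-plane,
so it contributes nothing and never has to be expanded.

The individual devices have precedents. Absorbing a first order term into a connection is classical~\cite{G},
and Iochum and Masson~\cite[Section~2.1]{IM} do it by solving a Sylvester equation with the leading coefficient.
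We solve one with $k$, the square root of the leading coefficient, and in one direction only.
Working modulo terms of integral zero follows~\cite{LM}. We have not found the resulting argument, or the closed
formulas above, in the literature. From the general theory we use only the standard symbol calculus and its
relation to the heat trace, which is also the starting point of~\cite{DS}. No lemma of~\cite{DS} is used.

Section~\ref{s2} introduces the Dirac operator and completes the square. Section~\ref{s3} computes the curvatures and their
traces, and then rewrites them in the form given in~\cite{DS}. Section~\ref{s4} records two consequences.
Conventions are collected in Appendix~\ref{app}.

\section{Dirac operator}\label{s2}

The classical model is the torus with the metric $dx^2+k^{-2}dy^2$, whose scalar curvature is
\begin{equation}\label{class}
R=2k^{-1}\partial_x^2k-4k^{-2}(\partial_xk)^2 .
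\end{equation}
In the noncommutative case $k$ is a positive invertible element of the algebra $\Ao=J\mathcal A_\theta J^{-1}$
of right multiplications on $L^2(\mathbb T^2_\theta,\ft)$, with $\theta\in\mathbb R$ arbitrary. For $X,Y\in\Ao$ we write
\[
X'=\delta_1(X),\qquad \dot X=\delta_2(X),\qquad \{X,Y\}=XY+YX .
\]

\begin{dfn}[\cite{DS}]
The Dirac operator of the asymmetric torus acts on $L^2(\mathbb T^2_\theta,\ft)\otimes\mathbb C^2$ by
\[
D_k=\sigma^1\delta_1+\sigma^2B,\qquad B=k\delta_2+\tfrac12\dot k ,
\]
where $\sigma^j$ are the Pauli matrices.
\end{dfn}

This operator is symmetric and elliptic, so its closure is self-adjoint with compact resolvent~\cite{HLP}.
Put $\ep=\sigma^1\sigma^2=i\sigma^3$. Then $\ep^2=-1$, and $\ep$ commutes with $\Ao$, $\delta_1$ and $\delta_2$.

Since $k$ is positive and invertible, the map $X\mapsto\{k,X\}$ on $\Ao$ has the inverse
\[
L(X)=\int_0^\infty e^{-\tau k}Xe^{-\tau k}\,d\tau .
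\]
Indeed, the $\tau$-derivative of the integrand is minus its anticommutator with $k$, and all derivatives
$\delta^\alpha(e^{-\tau k})$ decay exponentially by Duhamel's formula. The map $L$ commutes with left and right
multiplication by $k$. Define $u=L(k')$. Then
\begin{equation}\label{u}
k'=\{k,u\},\qquad k''=\{k,u'\}+\{k',u\},\qquad \dot k'=\{k,\dot u\}+\{\dot k,u\}.
\end{equation}

\begin{lem}\label{square}
With $C=B+\ep u$ and $Z=u^2-\frac12\ep[k,\dot u]$ we have
\[
D_k^2=\delta_1^2+C^2+Z .
\]
\end{lem}

\begin{proof}
We have $D_k^2=\delta_1^2+B^2+\ep[\delta_1,B]$ and $[\delta_1,B]=k'\delta_2+\frac12\dot k'$. By~\eqref{u},
\[
Bu+uB=\{k,u\}\delta_2+k\dot u+\tfrac12\{\dot k,u\}=[\delta_1,B]+\tfrac12[k,\dot u].
\]
Hence $C^2=B^2+\ep[\delta_1,B]-Z$.
\end{proof}

\section{The curvature}\label{s3}

Let $\xi,\eta$ be the variables dual to $\delta_1,\delta_2$. In Connes' calculus~\cite{C,HLP} the product of two symbols is
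$\sum_\alpha\frac1{\alpha!}\partial^\alpha a\,\delta^\alpha b$. If $a$ is the symbol of a differential operator, Taylor's
formula shows that this product is obtained by substituting $\xi+\delta_1$, $\eta+\delta_2$ for $\delta_1$, $\delta_2$ in the
operator and applying the result to~$b$. The substitution respects products of operators and sends $C$ to $k\eta+C$.
By Lemma~\ref{square} it turns $1+D_k^2$ into $r^{-1}+P_1+P_2$, where
\[
r=\big(1+\xi^2+k^2\eta^2\big)^{-1},\qquad P_1=2\xi\delta_1+\eta\{k,C\},\qquad P_2=\delta_1^2+C^2+Z .
\]
Solving $(r^{-1}+P_1+P_2)(b_0+b_1+b_2+\cdots)=1$ order by order, we get the resolvent symbols
\begin{equation}\label{b2}
b_0=r,\qquad b_1=-rP_1r,\qquad b_2=rP_1rP_1r-rP_2r ,
\end{equation}
where each operator acts on everything to its right. Left and right parametrices have the same symbol, so this is the
$b_2$ of~\cite{DS}. The \emph{dressed scalar curvature} $\Rt\in\Ao$ and the \emph{dressed chiral curvature}
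$\Rt_\gamma\in\Ao$, normalised as in \cite[Propositions~3.2 and~3.3]{DS}, are defined by
\begin{equation}\label{def}
\iint_{\mathbb R^2}b_2\,d\xi\,d\eta=\Rt+\ep\,\Rt_\gamma .
\end{equation}

Their spectral meaning comes from the standard heat expansion for positive elliptic differential operators of second order
(see \cite{CT}, \cite[Section~3]{FK3} and, for matrix coefficients, \cite[Section~4.2]{FGK}). For $f\in M_2(\Ao)$, the constant
term of $\operatorname{Tr}\big(fe^{-\tau D_k^2}\big)$ as $\tau\to0^+$ is
\begin{equation}\label{heat}
a_2(D_k;f)=(\operatorname{tr}\otimes\,\ft)\Big(f\iint b_2\,d\xi\,d\eta\Big),
\qquad\text{and}\qquad a_2(D_k;1)=\zeta_{D_k^2}(0)+\dim\ker D_k .
\end{equation}
Thus $a_2(D_k;f)=2\ft(f\Rt)$ and $a_2(D_k;f\sigma^3)=2i\,\ft(f\Rt_\gamma)$ for $f\in\Ao$.

\subsection{Reduction to two integrals}

Put
\[
p=(1+i\eta k)^{-1},\qquad q=(1-i\eta k)^{-1},\qquad g=\big(1+\eta^2k^2\big)^{-1}=pq=\tfrac12(p+q).
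\]
These commute with $k$ and with each other, and the reflection $\eta\mapsto-\eta$ exchanges $p$ and $q$.

\begin{lem}\label{cauchy}
Let $w$ be a product, in any order, of elements independent of $\eta$, of any number of factors $\eta p$, and of at least
two further factors $p$. Then $\int_{\mathbb R}w\,d\eta=0$. The same holds with $q$ in place of $p$.
\end{lem}

\begin{proof}
For $c>0$ and $\operatorname{Im}\eta\le0$ we have $|1+i\eta c|^2\ge1+c^2|\eta|^2$. So $p$ is holomorphic and $O(|\eta|^{-1})$ on the
closed lower half-plane, and $w$ is holomorphic and $O(|\eta|^{-2})$ there. Apply Cauchy's theorem, and reflect to get the
claim for $q$.
\end{proof}

\begin{lem}\label{reduce}
We have
\[
\iint b_2\,d\xi\,d\eta=-2\int_{\mathbb R}gZg\,d\eta-\frac43\int_{\mathbb R}gg''g\,d\eta .
\]
\end{lem}

\begin{proof}
Drop from~\eqref{b2} the two cross terms of $rP_1rP_1r$, which are odd in $\xi$. What remains is
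\[
T-rZr+\big(4\xi^2r(rr')'-rr''\big),\qquad T=\eta^2r\{k,C\}r\{k,C\}r-rC^2r .
\]
Each term is $O\big((1+\xi^2+\eta^2)^{-2}\big)$, so we may integrate in either order.

Let $\nu=(1+\xi^2)^{1/2}$ and $E=k\eta+hC$, with $h$ a formal variable. Since
$\nu^2+E^2=r^{-1}+h\eta\{k,C\}+h^2C^2$, the symbol $T$ is the coefficient of $h^2$ in the operator series
\[
\big(\nu^2+E^2\big)^{-1}=\frac1{2\nu}\big((\nu+iE)^{-1}+(\nu-iE)^{-1}\big),
\]
applied to $1$. Expanding the right-hand side gives
\[
T(\xi,\nu\eta)=-\frac1{2\nu^4}\,(pCpCp+qCqCq).
\]
The operator $C$ does not depend on $\eta$, and $\delta_2(p)=-i\eta\,p\dot kp$. So $pCpCp$ and $qCqCq$ are sums of products as in
Lemma~\ref{cauchy}, and $\int T\,d\eta=0$.

Next, $\partial_\xi r=-2\xi r^2$ gives
\[
\partial_\xi(\xi rr'')=rr''-2\xi^2r^2r''-2\xi^2r(r^2)''=rr''-4\xi^2r(rr')'-2\xi^2rr''r .
\]
The left-hand side has $\xi$-integral zero. Therefore
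\[
\iint b_2\,d\xi\,d\eta=-\iint\big(rZr+2\xi^2rr''r\big)\,d\xi\,d\eta .
\]
Finally, $r(\xi,\nu\eta)=\nu^{-2}g(\eta)$, while $\int\nu^{-3}d\xi=2$ and $\int\xi^2\nu^{-5}d\xi=\frac23$.
\end{proof}

\subsection{Evaluation of the integrals}

\begin{lem}\label{ints}
For every $X\in\Ao$,
\[
\int_{\mathbb R}gXg\,d\eta=\pi L(X),\qquad\text{and}\qquad \int_{\mathbb R}gg''g\,d\eta=-\frac\pi2\,L\big(u'+u^2\big).
\]
\end{lem}

\begin{proof}
Write $\equiv$ between functions of $\eta$ with the same integral. All integrands below are $O(\eta^{-2})$.
The relations $i\eta kp=1-p$ and $i\eta kq=q-1$ give, for any $X$,
\begin{align}
p\{k,X\}q&=kpX+Xkq,\label{i1}\\
i\eta\,q\{k,X\}p&=qX-Xp,\label{i2}\\
2i\eta\,\{k,gXg\}&=qXq-pXp.\label{i3}
\end{align}

Let $X$ be independent of $\eta$. Lemma~\ref{cauchy} and reflection give
\begin{equation}\label{half}
gXg\equiv\tfrac14(pXq+qXp)\equiv\tfrac12\,pXq .
\end{equation}
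By~\eqref{i1} and its reflection, the middle expression equals $\frac12\{kg,L(X)\}$. Since $\int kg\,d\eta=\pi$, the first
formula follows.

For the second, reflection gives $gg''g\equiv gp''g$. Differentiating $p$ twice, we find
\[
p''=-i\eta\,pYp,\qquad Y=k''-2i\eta\,k'pk' .
\]
So~\eqref{i3} with $X=pYp$, followed by Lemma~\ref{cauchy}, yields
\begin{equation}\label{step}
\{k,gp''g\}=\tfrac12\big(p^2Yp^2-gYg\big)\equiv-\tfrac12\,gYg .
\end{equation}
Now we use $k'=\{k,u\}$. By~\eqref{i2} we have $i\eta\,gk'p=gu-pup$, so
\[
gYg=g(k''-2uk')g+2pupk'g .
\]
By Lemma~\ref{cauchy}, \eqref{i1}, Lemma~\ref{cauchy} again, and~\eqref{half},
\[
2pupk'g\equiv pupk'q=pu(kpu+ukq)\equiv pu^2kq\equiv2gu^2kg .
\]
Finally,~\eqref{u} gives
\[
k''-2uk'+2u^2k=k''-2uku=\{k,u'+u^2\}.
\]
Hence $\int gYg\,d\eta=\pi(u'+u^2)$ by the first formula. Integrate~\eqref{step} and apply $L$.
\end{proof}

\subsection{The curvature and its trace}

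\begin{pro}\label{main}
For every positive invertible $k\in\Ao$, with $u=L(\delta_1k)$,
\[
\Rt=\frac{2\pi}3\,L\big(\delta_1u-2u^2\big),\qquad \Rt_\gamma=\pi\,\big[k,L(\delta_2u)\big].
\]
Moreover $\ft(\Rt)=\ft(\Rt_\gamma)=0$. In particular the Gauss--Bonnet theorem holds:
\[
\zeta_{D_k^2}(0)+\dim\ker D_k=0 .
\]
\end{pro}

\begin{proof}
Lemmas~\ref{reduce} and~\ref{ints} give
\[
\Rt+\ep\Rt_\gamma=-2\pi L\big(u^2-\tfrac12\ep[k,\dot u]\big)+\frac{2\pi}3\,L\big(u'+u^2\big),
\]
which is the pair of formulas. The element $\Rt_\gamma$ is a commutator, so its trace vanishes.

Multiplying $X=\{k,L(X)\}$ by $k^{-1}$ and taking the trace, we get $\ft(L(X))=\frac12\ft(k^{-1}X)$.
Also $(k^{-1})'=-k^{-1}k'k^{-1}=-\{k^{-1},u\}$. Integration by parts therefore gives
\[
\ft\big(k^{-1}u'\big)=\ft\big(\{k^{-1},u\}u\big)=2\,\ft\big(k^{-1}u^2\big),
\]
so $\ft(\Rt)=0$. The last claim follows from~\eqref{heat}.
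\end{proof}

\subsection{The modular form of the curvatures}

It remains to check that these are the expressions of~\cite{DS}. Let $\Delta(X)=k^{-1}Xk$. For a rational function $F$,
the symbol $F(s,t)(X\cdot Y)$ means that we apply $F(\Delta\otimes1,\Delta\otimes\Delta)$ to $X\otimes Y$ and multiply the two
factors. Powers of $k$ in the functions below act by multiplication from the left. On the $C^*$-completion and its projective
tensor square, $\Delta$, $s$ and $t$ have positive spectrum, so all denominators are invertible.

\begin{pro}[{\cite[Propositions~3.2 and~3.3]{DS}}]\label{modular}
We have
\begin{align*}
\Rt&=F_{11}(s,t)(k'\cdot k')+F_{22}(s,t)(\dot k\cdot\dot k)
 +\widehat F_{11}(\Delta)\big((k')^2\big)+\widehat F_{22}(\Delta)\big(\dot k^2\big)\\
&\quad+F_1(\Delta)(k'')+F_2(\Delta)(\ddot k),\\
\Rt_\gamma&=G_{12}(s,t)(k'\cdot\dot k)+G_{21}(s,t)(\dot k\cdot k')+G(\Delta)(\dot k'),
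\end{align*}
where
\begin{gather*}
F_{11}(s,t)=-\frac{2\pi}{3k^3}\,\frac{2s^2+4st+4s+3+8t+3t^2}{(t+1)^3(s+1)(s+t)},\qquad
\widehat F_{11}(s)=\frac{4\pi}{3k^3(s+1)^3},\\
F_{22}(s,t)=-\widehat F_{22}(t)=\frac{\pi}{2k}\,\frac{t^2-6t+1}{(t+1)^3},\qquad
F_1(s)=\frac{2\pi}{3k^2(s+1)^2},\qquad F_2=0,\\
G_{12}(s,t)=\frac{\pi(t-1)}{k^2(t+1)^2(s+1)},\quad
G_{21}(s,t)=\frac{\pi(t-1)}{k^2(t+1)^2(s+t)},\quad
G(s)=-\frac{\pi(s-1)}{k(s+1)^2}.
\end{gather*}
\end{pro}

\begin{proof}
We have $L=k^{-1}(1+\Delta)^{-1}$, $[k,X]=k(1-\Delta)X$ and $Xk^{-1}=k^{-1}\Delta^{-1}(X)$. Since $\Delta$ is multiplicative,
a function of $t$ alone acts as the same function of $\Delta$ on the product. So applying $L$ to $X$, to $Y$, or to the whole
product in $X\cdot Y$ contributes the respective factor
\[
\frac1{k(s+1)},\qquad\frac1{k(s+t)},\qquad\frac1{k(t+1)} .
\]
Solving~\eqref{u} for $u'$ and $\dot u$, we rewrite Proposition~\ref{main} as
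\[
\Rt=\frac{2\pi}3\Big(L^2(k''-uk'-k'u)-2L\big(u^2\big)\Big),\qquad
\Rt_\gamma=\pi\big[k,L^2(\dot k'-u\dot k-\dot ku)\big].
\]
As $u=L(k')$, the functions $F_1$, $G$, $G_{12}$ and $G_{21}$ can be read off directly. The coefficient of $k'\cdot k'$ is
\[
-\frac{2\pi}{3k^3}\,\frac{(s+t)+(s+1)+2(t+1)}{(t+1)^2(s+1)(s+t)} .
\]
This equals $F_{11}(s,t)+\widehat F_{11}(t)$, because
\[
(2s+3t+3)(t+1)=\big(2s^2+4st+4s+3+8t+3t^2\big)-2(s+1)(s+t).
\]
The terms with $F_{22}$ and $\widehat F_{22}$ cancel each other, since $F_{22}$ depends only on $t$.
\end{proof}

\subsection{The classical limit}

For $\theta=0$ we have $\delta_1=-i\partial_x$, $L(X)=X/(2k)$ and $u=k'/(2k)$. Proposition~\ref{main} gives $\Rt_\gamma=0$ and
\[
\Rt=\frac\pi6\,\frac{k''}{k^2}-\frac\pi3\,\frac{(k')^2}{k^3}=-\frac\pi{12}\,k^{-1}R ,
\]
with $R$ as in~\eqref{class}. Since $\ft=(2\pi)^{-2}\iint dx\,dy$, formula~\eqref{heat} becomes
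$a_2(D_k;f)=-\frac1{24\pi}\iint fR\,k^{-1}dx\,dy$. This is the classical coefficient for the Dirac operator on a surface~\cite{G}.

\section{Final comments}\label{s4}

The closed formula determines which asymmetric tori are flat. We have $u^*=-u$ and $\ft(kL(X))=\frac12\ft(X)$, so
\[
\ft\big(k\Rt\big)=\frac\pi3\,\ft\big(u'-2u^2\big)=\frac{2\pi}3\,\ft(u^*u).
\]
The trace is faithful. Hence $\Rt=0$ if and only if $\delta_1k=0$, and in that case $\Rt_\gamma=0$ too.

The argument never uses the commutation relation of the torus. It therefore applies unchanged to a positive invertible
$k\in M_n(\Ao)$, with $\ft$ replaced by $\operatorname{tr}\otimes\,\ft$. This includes matrix-valued rescalings of one direction
of the ordinary torus.

\appendix

\section{Appendix}\label{app}

The algebra $\mathcal A_\theta$ consists of the series $a=\sum a_{mn}U_1^mU_2^n$ with rapidly decreasing coefficients, where
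$U_1$, $U_2$ are unitaries with $U_1U_2=e^{2\pi i\theta}U_2U_1$. An element that is invertible in the $C^*$-completion is
invertible in $\mathcal A_\theta$. The faithful trace is $\ft(a)=a_{00}$. The commuting derivations $\delta_j$ are fixed by
$\delta_j(U_j)=U_j$ and $\delta_j(U_l)=0$ for $l\ne j$. They satisfy $\ft\circ\delta_j=0$ and $\delta_j(a)^*=-\delta_j(a^*)$, and
they define self-adjoint operators on the GNS space $L^2(\mathbb T^2_\theta,\ft)$.

With $J(a)=a^*$, the algebra $\Ao=J\mathcal A_\theta J^{-1}$ consists of the right multiplications. It is a copy of
$\mathcal A_{-\theta}$ with the same GNS space, and its derivations are $\delta_j(X)=[\delta_j,X]$. The symbol calculus is
applied to this copy. Because $\Ao$ commutes with $\mathcal A_\theta$, the commutators of $D_k$ with elements of
$\mathcal A_\theta$ are bounded.

\end{document}
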